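\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\EGH}{EGH}
\newcommand{\ci}{\mathfrak f}
\newcommand{\two}{\underline{\mathbf 2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of EGH for five quadrics]{A Short Proof of the Eisenbud--Green--Harris Conjecture for Five Quadrics, and the Defect Two Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of G\"unt\"urk\"un and Hochster asserts the Eisenbud--Green--Harris (EGH) conjecture for ideals that contain a regular sequence of five quadrics in five variables. We give a short proof over any field, using Gorenstein duality and Hopf's lemma on bilinear maps. It needs no earlier case of the conjecture and no theorem of Macaulay type. Together with the Eagon--Northcott theorem, the same method shows that $n+2$ independent quadrics in $n$ variables, $n$ of which form a regular sequence, generate at least $n^2+2n-5$ independent cubics.
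\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$, give $R=K[x_1,\ldots,x_n]$ its standard grading, and order the monomials of each degree lexicographically, with $x_1>\cdots>x_n$. The Hilbert function of a graded module $M$ is $d\mapsto\dim_K M_d$.

Macaulay \cite{Ma} proved that lex ideals realize all Hilbert functions of homogeneous ideals of $R$. The analogous statement modulo the squares of the variables is due to Kruskal and Katona \cite{Kr,Ka}, and modulo arbitrary powers to Clements and Lindstr\"om \cite{CL}. Eisenbud, Green and Harris predicted that no further Hilbert functions appear when the powers are replaced by a regular sequence.

\begin{conjecture}[EGH \cite{EGH}]
Let $I\subseteq R$ be a homogeneous ideal containing a regular sequence of forms of degrees $2\le a_1\le\cdots\le a_n$. Then $I$ has the Hilbert function of $(x_1^{a_1},\ldots,x_n^{a_n})+J$ for some lex ideal $J$.
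\end{conjecture}

Over an arbitrary field this is known when the degrees grow quickly \cite{CM,CD}, and when the forms in the regular sequence are products of linear forms \cite{Ab1}. Francisco \cite{Fr} established the first nontrivial inequality that it predicts for almost complete intersections. A recent preprint of OpenAI \cite{OAI} announces the whole conjecture in characteristic zero. We do not use that result.

Our subject is the case $a_1=\cdots=a_n=2$. Chen \cite{Ch} treated $n\le4$, and $n=5$ is the main theorem of G\"unt\"urk\"un and Hochster \cite[Theorem 4.1]{GH}. Their argument is a long analysis of ideals generated by seven or eight quadrics. Caviglia, De Stefani and Sbarra gave a much shorter one \cite[Theorem 4.14]{CDS}; see also \cite{CD}. After a reduction by linkage, it uses Francisco's theorem when $\dim_K I_2=6$ and finds a reducible quadric in $I$ when $\dim_K I_2\ge7$. The factors of this quadric allow a descent to four variables, by the method of \cite{Ab1}, which rests on the Clements--Lindstr\"om theorem.

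The proof given here needs none of those results. It takes place in the complete intersection $A$ defined by the regular sequence, and it bounds $\dim_K VA_1$ directly for a space of forms $V\subseteq A$. If some linear form kills part of $V$ but not all of it, multiplication by that form reduces the problem to two smaller spaces. If no linear form does so, Hopf's lemma gives the bound. Apart from linear algebra, we use only the Hilbert series and duality of a complete intersection, prime avoidance, and the fact that $r$ hyperplanes have a common point on any projective variety of dimension at least $r$.

The method also gives the other result stated in \cite{GH}, a bound on the number of cubics in an ideal generated by $n+2$ quadrics \cite[Theorem 3.17]{GH}. Abedelfatah \cite[\S3]{Ab2} showed that Proposition 3.12 of \cite{GH}, on which the argument there relies, is false. He proved the bound for $n=6$, and in characteristic zero it follows for all $n$ from the result announced in \cite{OAI}. We know of no earlier complete proof for $n\ge7$ in positive characteristic.

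In \S2 we prove the basic lemmas and indicate where their ideas come from. In \S3 we prove the bound for $n+2$ quadrics (Corollary~\ref{cor:defect2}). In \S4, which is independent of \S3, we prove the conjecture for five quadrics (Theorem~\ref{thm:main}).

\section{Background and preliminaries}

Extending $K$ preserves regular sequences and Hilbert functions, and the Hilbert function of a monomial ideal does not depend on $K$. We therefore assume that $K$ is algebraically closed.

\begin{notation}
The ideal $\ci=(f_1,\ldots,f_n)$ is generated by a regular sequence of quadrics, $A=R/\ci$, and $E=R/(x_1^2,\ldots,x_n^2)$. We write $\dim$ for $\dim_K$. For a subspace $V\subseteq A_d$, let $VA_1$ be the span of the products of elements of $V$ with linear forms, and put
\[
m(V)=n-\dim\Ann_{A_1}(V).
\]
\end{notation}

Both $A$ and $E$ have Hilbert series $(1+t)^n$. Since $A$ is Gorenstein, the multiplication pairings $A_j\times A_{n-j}\to A_n\cong K$ are perfect. Let $V\subseteq A_d$ with $d<n$. An element $w\in A_{n-d-1}$ is orthogonal to $VA_1$ exactly when $wV$ is orthogonal to $A_1$, that is, when $wV=0$. Hence
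\begin{equation}\label{eq:dual}
\dim VA_1+\dim\Ann_{A_{n-d-1}}(V)=\binom n{d+1}.
\end{equation}

\begin{definition}
A \emph{lex ideal} is an ideal of $R$ spanned in each degree by an initial segment of the monomials, listed in decreasing order. A \emph{lex-plus-powers} (LPP) ideal is an ideal $(x_1^2,\ldots,x_n^2)+J$ with $J$ lex. We denote by $\lambda_d(v)$ the number of squarefree monomials of degree $d+1$ divisible by at least one of the first $v$ squarefree monomials of degree $d$.
\end{definition}

We recall the usual degree-by-degree form of the conjecture (cf.\ \cite{CM}).

\begin{lemma}\label{lem:lpp}
Let $I\supseteq\ci$ be a homogeneous ideal and $v_d=\dim(I/\ci)_d$. If $v_{d+1}\ge\lambda_d(v_d)$ for a given $d$, then some LPP ideal has the Hilbert function of $I$ in degrees $d$ and $d+1$. If the inequality holds for all $d$, then some LPP ideal has the Hilbert function of $I$ in all degrees.
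\end{lemma}

\begin{proof}
Let $L_d\subseteq E_d$ be spanned by the first $v_d$ squarefree monomials. Let $J^{(d)}\subseteq R$ be generated by all monomials of degree $d$ that are greater than or equal to one of these. An ideal generated by an initial segment is lex, and so is a sum of lex ideals. The image of $J^{(d)}$ in $E$ is $L_dE$, so $L_dE_1$ is spanned by the first $\lambda_d(v_d)$ squarefree monomials of degree $d+1$. Thus the inequality says that $L_dE_1\subseteq L_{d+1}$. Take $J=J^{(d)}+J^{(d+1)}$ for the first assertion and $J=\sum_dJ^{(d)}$ for the second.
\end{proof}

When the first conclusion of the lemma holds, $I$ is said to satisfy $\EGH_{\two,n}(d)$.

The next lemma says that a space with a large annihilator is small. For five quadrics we need only its special case \eqref{eq:binom}.

\begin{lemma}\label{lem:ann}
Let $V\subseteq A_d$, where $0\le d\le n$, be killed by a homogeneous ideal $D\subsetneq R$. Suppose that $R/D$ is Cohen--Macaulay of Krull dimension $e$, with Hilbert series $p(t)/(1-t)^e$. Then $\dim V$ is at most the coefficient of $t^{n-d}$ in $p(t)(1+t)^e$. In particular, every subspace $V\subseteq A_d$ satisfies
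\begin{equation}\label{eq:binom}
\dim V\le\binom{m(V)}{n-d}.
\end{equation}
\end{lemma}

\begin{proof}
The space $V$ is orthogonal to $(DA)_{n-d}$, so $\dim V\le\dim(A/DA)_{n-d}$. Since $R/(D+\ci)$ is Artinian and $K$ is infinite, prime avoidance gives $e$ linear combinations of the $f_i$ that form a regular sequence on $R/D$. The quotient of $R/D$ by these quadrics has Hilbert series $p(t)(1+t)^e$ and maps onto $A/DA$. This proves the first assertion. For \eqref{eq:binom}, let $D$ be generated by the linear forms that kill $V$. Then $R/D$ is a polynomial ring in $m(V)$ variables.
\end{proof}

\begin{corollary}\label{cor:basic}
\textup{(a)} If $0\ne g\in A_d$, then $\dim gA_1\ge n-d$.

\textup{(b)} If $V\subseteq A_{n-2}$, then $\dim V\le\binom{\dim VA_1}{2}$.
\end{corollary}

\begin{proof}
In (a) we have $\dim gA_1=m(Kg)$. In (b) we have $\dim VA_1=m(V)$, by \eqref{eq:dual}. Now apply \eqref{eq:binom}.
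\end{proof}

Both parts are known: (a) is the quadratic case of Francisco's inequality \cite{Fr}, and (b) is dual to \cite[Proposition 2.1]{Ch}.

\begin{definition}
A linear form $\ell$ \emph{separates} a subspace $V\subseteq A_d$ if $\ell$ kills some nonzero element of $V$ and $\ell V\neq0$.
\end{definition}

\begin{lemma}\label{lem:sep}
Let $V\subseteq A_d$ be a nonzero subspace, where $d<n$.

\textup{(a)} Suppose that $\ell$ separates $V$, and let $U=\{g\in V:\ell g=0\}$. Then $U$ and $\ell V$ are nonzero, their dimensions add up to $\dim V$, and
\[
\dim VA_1\ge\dim UA_1+\dim(\ell V)A_1.
\]

\textup{(b)} If no linear form separates $V$, then
\[
\dim VA_1\ge\dim V+m(V)-1.
\]
\end{lemma}

\begin{proof}
(a) Multiplication by $\ell$ maps $V$ onto $\ell V$ with kernel $U$. It also maps $VA_1$ onto $(\ell V)A_1$ and kills $UA_1$.

(b) Let $Y=A_1/\Ann_{A_1}(V)$. Its dimension is $m(V)$, which is positive by \eqref{eq:binom}. By hypothesis, the multiplication map $V\otimes Y\to VA_1$ kills no nonzero tensor $g\otimes y$. The coordinates of this map are therefore $\dim VA_1$ linear forms with no common zero on the Segre variety
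\[
\mathbb P(V)\times\mathbb P(Y)\subseteq\mathbb P(V\otimes Y).
\]
Their number must exceed the dimension of that variety, which is $\dim V+m(V)-2$.
\end{proof}

\begin{remark}
The argument for (b) is the standard proof of Hopf's lemma on bilinear maps without zero divisors, familiar from the theory of curves \cite{ACGH}. It takes the place of the eigenvector arguments in \cite{GH,Ab2}. The idea of multiplying by a linear form that kills all but one of the generators comes from \cite[Proposition 3.14]{GH}. Abedelfatah uses it in a short form close to (a) for two quadrics in six variables, with a similar division into cases \cite[Theorem 4.2]{Ab2}. Here we allow $\ell V$ to have any dimension, and we factor out the common annihilator of $V$ before looking for zero divisors.
\end{remark}

\section{$\EGH_{\two,n}(2)$ in defect two}

Following \cite{GH}, call $I=\ci+(g_1,\ldots,g_\delta)$ a \emph{defect $\delta$ quadratic ideal} if the $g_i$ are quadrics that are linearly independent modulo $\ci$. We have $\dim\ci_3=\binom{n+2}3-\binom n3=n^2$ and $\lambda_2(2)=2n-5$. For $\delta=2$ the conjecture therefore predicts a positive answer to the following question.

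\begin{question}[{Chen \cite[Problem 3.6]{Ch}}]
Does every defect two quadratic ideal $I$ satisfy $\dim I_3\ge n^2+2n-5$?
\end{question}

For large $n$, Hopf's lemma is too weak to decide this. We use instead the following consequence of the Eagon--Northcott resolution; see also \cite[Chapter 6 and Appendix A2]{Ei}.

\begin{theorem}[Eagon--Northcott \cite{EN}]\label{thm:EN}
Let $M$ be a $2\times k$ matrix of linear forms in a polynomial ring $S$ in $m$ variables, where $k\ge2$. Suppose that the ideal $I_2(M)$ of its $2\times2$ minors has height at least $k-1$. Then $S/I_2(M)$ is Cohen--Macaulay of Krull dimension $m-k+1$, with Hilbert series
\[
\frac{1+(k-1)t}{(1-t)^{m-k+1}}.
\]
\end{theorem}

It takes no extra work to treat two forms of any common degree.

\begin{theorem}\label{thm:pencil}
If $V\subseteq A_d$ has dimension $2$, then $\dim VA_1\ge2(n-d)-1$.
\end{theorem}

\begin{proof}
Put $s=n-d$, so that $s\ge1$. If a linear form separates $V$, then Lemma~\ref{lem:sep}(a) and Corollary~\ref{cor:basic}(a) give $\dim VA_1\ge s+(s-1)$.

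Assume that no linear form separates $V$. Let $g,h$ be a basis of $V$. Write $R_1=A_1=N\oplus Y$ with $N=\Ann_{A_1}(V)$, and let $m=\dim Y=m(V)$. By \eqref{eq:binom} we have $\binom ms\ge2$, so $m\ge s+1$. Let $(y_1,z_1),\ldots,(y_k,z_k)$ be a basis of
\[
Z=\{(y,z)\in Y\oplus Y: yg=zh\text{ in }A\}.
\]
Then $\dim VA_1=2m-k$, and we may assume that $k\ge2$. Over the polynomial ring $S=K[Y]$, consider the matrix
\[
M=\begin{pmatrix}y_1&\cdots&y_k\\ z_1&\cdots&z_k\end{pmatrix}.
\]
Its minors kill $V$, because
\begin{align*}
(y_iz_j-y_jz_i)g&=z_jz_ih-z_iz_jh=0,\\
(y_iz_j-y_jz_i)h&=y_iy_jg-y_jy_ig=0.
\end{align*}

We claim that for each $(a:b)\in\mathbb P^1$ the $k$ forms $ay_i+bz_i$ are linearly independent. Otherwise $Z$ contains a nonzero pair $(y,z)$ with $ay+bz=0$. Such a pair equals $(bw,-aw)$ for some nonzero $w\in Y$. Then $w(bg+ah)=0$ while $wV\ne0$, so $w$ separates $V$. This contradiction proves the claim.

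Thus $M$ is $1$-generic, and the classical dimension count for such matrices applies. At any point of $\mathbb A^m$ where $M$ has rank at most one, the forms $ay_i+bz_i$ all vanish for some $(a:b)$. For fixed $(a:b)$ they define a linear space of dimension $m-k$. So the zero set of $I_2(M)$ has dimension at most $m-k+1$, and $I_2(M)$ has height at least $k-1$.

Let $D=NR+I_2(M)R$. This ideal kills $V$, and $R/D\cong S/I_2(M)$. By Theorem~\ref{thm:EN} and Lemma~\ref{lem:ann}, the coefficient of $t^s$ in
\[
(1+(k-1)t)(1+t)^{m-k+1}
\]
is nonzero. Hence $s\le m-k+2$, and
\[
\dim VA_1=m+(m-k)\ge(s+1)+(s-2)=2s-1.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:defect2}
Let $n\ge3$. Every defect two quadratic ideal $I$ satisfies
\[
\dim I_3\ge n^2+2n-5.
\]
Moreover, every homogeneous ideal $I\supseteq\ci$ with $\dim I_2\le n+2$ satisfies $\EGH_{\two,n}(2)$.
\end{corollary}

\begin{proof}
Let $V=(I/\ci)_2$. According as $\dim V$ is $0$, $1$ or $2$, the dimension of $VA_1\subseteq(I/\ci)_3$ is at least $0$, $n-2$ or $2n-5$, by Corollary~\ref{cor:basic}(a) and Theorem~\ref{thm:pencil}. Adding $\dim\ci_3=n^2$ gives the first assertion. The three bounds are $\lambda_2(0)$, $\lambda_2(1)$ and $\lambda_2(2)$, so Lemma~\ref{lem:lpp} gives the second.
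\end{proof}

\section{The $\EGH$ conjecture for five quadrics}

Now let $n=5$, so that $A$ has Hilbert function $1,5,10,10,5,1$.

\begin{theorem}\label{thm:main}
Let $K$ be any field, and let $I\subseteq K[x_1,\ldots,x_5]$ be a homogeneous ideal containing a regular sequence of five quadrics. Then there is a lex ideal $J$ such that $I$ and $(x_1^2,\ldots,x_5^2)+J$ have the same Hilbert function.
\end{theorem}

Since $(I/\ci)_dA_1\subseteq(I/\ci)_{d+1}$, Lemma~\ref{lem:lpp} reduces the theorem to the inequality
\begin{equation}\label{eq:goal}
\dim VA_1\ge\lambda_d(\dim V)
\end{equation}
for all nonzero subspaces $V\subseteq A_d$ with $0\le d\le4$. We have $\lambda_0(1)=5$, and $\lambda_4(v)=1$ for $1\le v\le5$. Listing the squarefree monomials in order gives the other values:
\[
\begin{array}{c|cccccccccc}
v&1&2&3&4&5&6&7&8&9&10\\ \hline
\lambda_1(v)&4&7&9&10&10\\
\lambda_2(v)&3&5&6&6&8&9&9&10&10&10\\
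\lambda_3(v)&2&3&3&4&4&4&5&5&5&5
\end{array}
\]

For $d=0$ the inequality \eqref{eq:goal} is clear, and for $d=4$ it holds because the pairing $A_4\times A_1\to A_5$ is perfect. For $d=3$ it is Corollary~\ref{cor:basic}(b), since $\lambda_3(v)$ is the least $m$ with $v\le\binom m2$. For $d=1$, put $v=\dim V$ and $W=\Ann_{A_3}(V)$. Then $m(W)\le5-v$, so \eqref{eq:dual} and \eqref{eq:binom} give
\[
\dim VA_1=10-\dim W\ge10-\binom{5-v}2=\lambda_1(v).
\]

Only $d=2$ remains. Here $\dim V$ is the defect of the quadratic ideal that $V$ determines.

\subsection*{Defect at least four}
As in \cite[Lemma 4.3]{GH}, duality reduces large defects to small ones.

\begin{lemma}\label{lem:large}
If \eqref{eq:goal} holds for the subspaces of $A_2$ of dimension at most $3$, then it holds for all subspaces of $A_2$.
\end{lemma}

\begin{proof}
Let $V\subseteq A_2$. If $\dim V=4$, pass to a subspace of dimension $3$ and use $\lambda_2(4)=\lambda_2(3)$.

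For $\dim V\ge5$, put $W=\Ann_{A_2}(V)$. Since $V\subseteq\Ann_{A_2}(W)$, two applications of \eqref{eq:dual} give
\[
\dim W=10-\dim VA_1,\qquad \dim V\le10-\dim WA_1.
\]
Suppose that $\dim VA_1$ is at most $7$, $8$ or $9$. Then, respectively, $W$ contains a subspace of dimension $3$, $2$ or $1$, so $\dim WA_1$ is at least $6$, $5$ or $3$, and $\dim V$ is at most $4$, $5$ or $7$. Equivalently, if $\dim V$ is at least $5$, $6$ or $8$, then $\dim VA_1$ is at least $8$, $9$ or $10$. These are the values in the table.
\end{proof}

\subsection*{Defect at most three}
The next proposition supplies the hypothesis of Lemma~\ref{lem:large} and so completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
If $V\subseteq A_2$ has dimension $1$, $2$ or $3$, then $\dim VA_1$ is at least $3$, $5$ or $6$, respectively.
\end{proposition}

\begin{proof}
We use induction on $\dim V$. The case $\dim V=1$ is Corollary~\ref{cor:basic}(a). Let $\dim V$ be $2$ or $3$; we must show that $\dim VA_1\ge\dim V+3$.

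By \eqref{eq:binom} we have $\binom{m(V)}3\ge2$, so $m(V)\ge4$. If no linear form separates $V$, we are done by Lemma~\ref{lem:sep}(b).

If $\ell$ separates $V$, take $U\subseteq A_2$ and $\ell V\subseteq A_3$ as in Lemma~\ref{lem:sep}(a). We bound $\dim UA_1$ by induction and $\dim(\ell V)A_1$ by Corollary~\ref{cor:basic}(b), and obtain
\[
\dim VA_1\ge
\begin{cases}
3+2&\text{if }(\dim U,\dim\ell V)=(1,1),\\
3+3&\text{if }(\dim U,\dim\ell V)=(1,2),\\
5+2&\text{if }(\dim U,\dim\ell V)=(2,1).
\end{cases}
\]
In each case the bound is at least $\dim V+3$.
\end{proof}

\begin{remark}
The cases $n\le4$ follow from Theorem~\ref{thm:main}: adjoin $5-n$ new variables, placed first in the order, and add them to $I$. The resulting LPP ideal contains the new variables, and we reduce modulo them. It is also known that the conjecture for degrees $(a_1,\ldots,a_r)$ in $r$ variables implies the corresponding statement for regular sequences of those degrees in any larger number of variables (\cite{CM}; see \cite[Proposition 3.1]{CDS}). With this reduction the theorem extends to regular sequences of at most five quadrics in any number of variables.
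\end{remark}

\end{document}
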